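\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
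\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trop}{trop}

\title{Skeletons of modular compactifications of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramovich, Caporaso, and Payne identified the skeleton of $\cMbar_{g,n}$ with a moduli space of tropical curves, and Ulirsch did the same for Hassett's spaces. Both results rest on a toroidal structure. We prove such a theorem for every modular compactification of $\cM_{g,n}$, toroidal or not, whose curves have only singularities of genus at most one. This covers all modular compactifications in genus zero and one. Among Smyth's stable modular compactifications the bound is sharp: the canonical homotopy of $M_{g,n}^{an}$ never extends once a singularity of genus two occurs. Beyond the bound we show, for every extremal assignment $\cZ$, that the stack of all $\cZ$-stable curves, smoothable or not, is proper and that its tropicalization map is a homotopy equivalence over every open set.
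\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic with its trivial absolute value, and integers $g,n\geq 0$ with $2g-2+n>0$. A \emph{pointed curve} is a connected, reduced, proper curve of arithmetic genus $g$ with $n$ marked points, which may be singular and may coincide. Pointed curves form an algebraic stack $\cU_{g,n}$. Following Smyth \cite{Smy13}, a \emph{modular compactification} is an open substack $\cX$ of the closure of $\cM_{g,n}$ in $\cU_{g,n}$ that is proper over $k$. We always ask that it contain $\cM_{g,n}$. Its stabilizers are affine and proper, hence finite. So $\cX$ has a coarse space $X$ \cite{KM}, whose analytification $X^{an}$ \cite{CT} is compact and contains $M_{g,n}^{an}$ as a dense subset. The \emph{genus} of a point $p$ with $m(p)$ branches on a curve is
\[
h(p)=\delta(p)-m(p)+1 .
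\]
Nodes have genus zero, cusps and tacnodes have genus one, and $y^2=x^5$ has genus two.

Building on Thuillier \cite{Thu}, Abramovich, Caporaso, and Payne \cite{ACP} construct a canonical homotopy that retracts $\Mbar_{g,n}^{an}$ onto a copy of $\Mbar_{g,n}^{trop}$. We write
\[
H\colon M_{g,n}^{an}\times[0,1]\longrightarrow M_{g,n}^{an}
\]
for its restriction to the interior. Ulirsch \cite[Theorem 1.2]{Uli} identifies tropicalization with the retraction onto the skeleton for all of Hassett's spaces $\cMbar_{g,\cA}$; see also \cite{CHMR} for $g=0$. These proofs need a toroidal boundary, which other compactifications rarely have. Even for Hassett's spaces one must enlarge the interior to obtain normal crossings \cite[Remark 3.2]{Uli}.

In this article we dispense with the toroidal structure. Suppose that all singularities of curves in $\cX$ have genus at most one. We define a moduli space $X^{trop}$ of \emph{tropical curves with offsets} and a map
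\[
\trop_\cX\colon X^{an}\longrightarrow X^{trop}
\]
as follows. Represent a point by a curve $C$ over an algebraically closed valued field. Tropicalize each component of the pointed normalization of $C$. Join the pieces by infinite edges, inserting a \emph{black} vertex at each point where $C$ is not a nodal curve with distinct smooth markings. A singularity of genus one is determined by a tuple of tangent vectors to its branches, up to scaling. The valuations of these vectors are the offsets of the black vertex.

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $\cX$ be a modular compactification of $\cM_{g,n}$ whose curves have only singularities of genus at most one. Then $H$ extends uniquely to a continuous homotopy on $X^{an}$. Its end $\bp=H(\cdot,1)$ is a strong deformation retraction onto the closure $\fS(\cX)$ of $M_{g,n}^{trop}$, and $H$ preserves the fibers of $\bp$. There is a homeomorphism $J_\cX$ making the diagram
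\[
\begin{tikzcd}
& X^{an}\arrow[dl,"\bp"']\arrow[dr,"\trop_\cX"] & \\
\fS(\cX) & & X^{trop}\arrow[ll,"J_\cX","\sim"']
\end{tikzcd}
\]
commutative.
\end{theorem}

The hypothesis holds for \emph{every} modular compactification if $g\leq 1$, in particular for those of \cite{Smy11} and \cite{BKN}. In higher genus it holds for Hassett's spaces, for their generalizations in \cite{BB}, and for the space of pseudostable curves \cite{Sch}. For Hassett's spaces $\fS(\cX)$ contains Ulirsch's skeleton and also records how markings collide. We recover his theorem in Section \ref{sec_Hassett}.

Smyth calls a modular compactification \emph{stable} if the pointed normalizations of its curves are stable. He shows that, over $\ZZ$, these are exactly the stacks $\cMbar_{g,n}(\cZ)$ of smoothable $\cZ$-stable curves attached to \emph{extremal assignments} $\cZ$. For $n=0$ all of them satisfy the hypothesis of Theorem \ref{thm_main} \cite[Section 1.2]{Smy13}. In general the hypothesis describes the exact range of the theorem in this class.

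\begin{theorem}\label{thm_sharp}
Let $\cX=\cMbar_{g,n}(\cZ)$.
\begin{enumerate}[(i)]
\item The homotopy $H$ extends continuously to $X^{an}$ if and only if all singularities occurring in $\cX$ have genus at most one.
\item If some singularity has genus at least three, or has genus two and at least two branches, then not even $H(\cdot,1)$ extends to a continuous self-map of $X^{an}$.
\end{enumerate}
\end{theorem}

The homotopical content of Theorem \ref{thm_main} nevertheless survives for arbitrary singularities. Let $\cU(\cZ)\subseteq\cU_{g,n}$ be the locus of all $\cZ$-stable curves, smoothable or not, and let $T_\cZ$ be the moduli space of $\cZ$-stable tropical curves, without offsets.

\begin{theorem}\label{thm_all}
Let $\cZ$ be any extremal assignment.
\begin{enumerate}[(i)]
\item The locus $\cU(\cZ)$ is an open substack of $\cU_{g,n}$ and is proper over $k$.
\item The map $\trop_\cZ\colon U(\cZ)^{an}\to T_\cZ$ is continuous, and $\trop_\cZ^{-1}(O)\to O$ is a homotopy equivalence for every open $O\subseteq T_\cZ$. Both $T_\cZ$ and $U(\cZ)^{an}$ are contractible.
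\end{enumerate}
\end{theorem}

We have $U(\cZ)^{an}=\Mbar_{g,n}(\cZ)^{an}$ when all $\cZ$-stable curves are smoothable. In characteristic zero this holds if all singularities have genus at most two, by Stevens \cite{Ste}; see also \cite[Figure 1]{Boz26}. Two questions are not settled here. We do not know whether Theorem \ref{thm_all}(ii) holds for $\Mbar_{g,n}(\cZ)$ itself when non-smoothable curves occur, nor whether the necessity in Theorem \ref{thm_sharp}(i) extends to compactifications that are not stable.

Several ingredients come from earlier work. The contraction of a subcurve of genus one is governed by distances from its core. This was found by Smyth \cite{Smy11} and developed in logarithmic geometry by Ranganathan, Santos-Parker, and Wise \cite{RSW} and by Bozlee \cite{Boz19}. Our subdivision is a variant of radial alignment. Neff and Wise \cite{NW} describe such contractions by residues, and Lemma \ref{lem_residue} is a version of that idea in any genus. Cavalieri, Marcus, and Wise \cite{CMW} tropicalize the contraction onto pseudostable curves as a piecewise linear map of cone complexes. The proof of Theorem \ref{thm_all}(i) adapts Smyth's strategy to singular generic fibers. For part (ii) we prove that Ishii's \emph{territories} \cite{Ish,BGS}, which were known to be connected \cite{Ish,Boz24}, have contractible analytification.

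Sections \ref{sec_trop} and \ref{sec_limits} set up the tropical and the algebraic side. The three theorems are proved in Sections \ref{sec_skeleton}, \ref{sec_sharp}, and \ref{sec_all}, except for Theorem \ref{thm_all}(i), which is needed first and is proved in Section \ref{sec_proper}.

\section{Tropical curves with singular vertices and their moduli}\label{sec_trop}

\subsection{Colored graphs}
We use weighted graphs, weighted contractions, and extended tropical curves as in \cite[Section 2]{Uli}. Write $h(v)$, $F(v)$, and $E(v)$ for the genus, the flags, and the edges at a vertex $v$. The vertex is \emph{stable} if $2h(v)-2+|F(v)|>0$.

\begin{definition}[\cite{Smy13}]
An \emph{extremal assignment} chooses a proper subset $\cZ(G)$ of the vertices of each stable graph $G$ of genus $g$ with $n$ legs, such that for every weighted contraction or isomorphism $c\colon G'\to G$
\begin{equation}\label{eq_axiom}
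v\in\cZ(G)\iff c^{-1}(v)\subseteq\cZ(G').
\end{equation}
\end{definition}

For $N\geq1$ let $\cZ_N$ be the extremal assignment on graphs with $n+N$ legs that chooses the vertices carrying none of the last $N$ legs.

A \emph{colored graph} is a weighted graph with black and white vertices, such that there is a white vertex, all black vertices are stable, and no edge or loop has both ends black. It is \emph{$\cZ$-stable} if it is stable and $\cZ(G)$ is its set of black vertices. For a proper subset $Z$ of the vertices of a weighted graph $G'$, all of them stable, let $G'/Z$ be the colored graph obtained by contracting the edges with both ends in $Z$ and coloring the image of $Z$ black. By \eqref{eq_axiom},
\begin{equation}\label{eq_quotient}
G'/Z \text{ is $\cZ$-stable}\iff G'\text{ is stable and }Z=\cZ(G').
\end{equation}

A \emph{colored tropical curve of type $G$} is obtained from a colored graph $G$ by giving all edges infinite length and replacing every stable white vertex $w$ by a tropical curve $\Gamma_w\in M^{trop}_{h(w),F(w)}$.

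\subsection{The moduli space $T_\cZ$}
Let $T_\cZ$ be the set of isomorphism classes of colored tropical curves of $\cZ$-stable type. For $\Gamma\in\Mbar_{g,n}^{trop}$ let $G_\infty$ be the graph obtained by contracting the finite edges, and call a vertex of $\Gamma$ \emph{remote} if its image lies in $\cZ(G_\infty)$. Contracting all edges with both ends remote defines a surjection
\[
\rho\colon\Mbar_{g,n}^{trop}\longrightarrow T_\cZ .
\]
We give $T_\cZ$ the quotient topology.

\begin{proposition}\label{prop_T}
The space $T_\cZ$ is compact, metrizable, and of finite dimension. The fibers of $\rho$ are contractible.
\end{proposition}

\begin{proof}
Regard the set $T_\cZ$ as a subset of $\Mbar_{g,n}^{trop}$. The equivalence relation defined by $\rho$ is closed if $\Gamma_j\to\Gamma$ and $\rho(\Gamma_j)\to\Delta$ in $\Mbar_{g,n}^{trop}$ imply $\rho(\Gamma)=\rho(\Delta)$. We may assume that the $\Gamma_j$ have the same graph $G$, the same set $Z\subseteq\cZ(G)$ of remote vertices, and convergent edge lengths. The edges leaving $Z$ stay infinite, so by \eqref{eq_axiom} the image of $Z$ in $\Gamma$ consists of remote vertices. Thus $\Delta$ arises from $\Gamma$ by contracting edges between remote vertices, which does not change $\rho$.

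Hence $T_\cZ$ is compact and metrizable. It is a countable union of compact sets that embed into $\Mbar_{g,n}^{trop}$, so it has finite dimension. A fiber of $\rho$ is obtained by substituting arbitrary stable extended tropical curves for the black vertices. Replacing the lengths $\ell(e)$ of the new edges by $\min(\ell(e),a)$, for $a\in[0,\infty]$, contracts it.
\end{proof}

\subsection{Offsets}\label{sec_offsets}
A \emph{decorated type} $(G,I)$ is a colored graph whose black vertices have genus at most one, with a nonempty subset $I_v\subseteq E(v)$ for each black vertex $v$ of genus one.

\begin{definition}\label{def_offsets}
A \emph{tropical curve with offsets} of type $(G,I)$ is a colored tropical curve of type $G$ with a real number $d_e$ for each $e\in\bigcup_vI_v$. We put $d_e=\infty$ for $e\in E(v)\setminus I_v$. These data are taken up to isomorphism and up to the following moves, for $a\in\R$:
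\begin{enumerate}[(a)]
\item add $a$ to all offsets at one black vertex;
\item at an unstable white vertex, which has genus zero and one or two flags, add $a$ to the offset at the first flag and $-a$ to the offset at the second, as far as these offsets exist.
\end{enumerate}
\end{definition}

We can forget a leg at a white vertex $w$. If $w$ stays stable, stabilize $\Gamma_w$; whenever this absorbs an edge of length $a$ into an infinite edge $e$, add $a$ to $d_e$. If $w$ does not stay stable, delete the leg.

Offsets arise as differences of infinite lengths. Let $G$ be a stable graph with $n+N$ legs. For $S\subseteq E(G)$ put $\ell(S)=\sum_{e\in S}\ell(e)$, and subdivide $\R_{\geq0}^{E(G)}$ by all hyperplanes
\begin{equation}\label{eq_subdivision}
\ell(S)=\ell(S') .
\end{equation}
On the extended cone $\overline\tau$ of a cone $\tau$ of this subdivision, each $\ell(S)-\ell(S')$ has a value in $[-\infty,\infty]$. A point of $\overline\tau$ defines an extended tropical curve. Apply the map $\rho$ for $\cZ_N$, and suppose that the resulting black vertices have genus at most one. A black vertex $v$ of genus one comes from a subgraph of $G$ with a \emph{core}, namely its cycle or its vertex of genus one. For $e\in E(v)$ let $P_e$ be the path in this subgraph from the core to $e$, together with $e$. Put
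\begin{equation}\label{eq_offsets}
d_e=\ell(P_e)-\ell(P_{e_0}),
\end{equation}
where $\ell(P_{e_0})$ is minimal on $\tau$. Finally forget the last $N$ legs, one after the other. This defines a map $\theta$ from a subset of $\overline\tau$ to tropical curves with offsets.

Given $\cX$ as in Theorem \ref{thm_main}, let $X^{trop}$ be the set of tropical curves with offsets whose decorated type is that of a curve in $\cX$, in the sense of Section \ref{sec_graphs}. It carries the finest topology for which all the maps $\theta\colon\theta^{-1}(X^{trop})\to X^{trop}$ are continuous.

\section{Dual graphs and limits of singular curves}\label{sec_limits}

In this section $R=\kappa[[\varpi]]$ for an algebraically closed extension $\kappa$ of $k$. We freely replace $R$ by finite extensions. A family $\cC$ of curves over $R$ is projective; its fibers are denoted by $C_\eta$ and $C_0$.

\subsection{Colored dual graphs}\label{sec_graphs}
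Let $C$ be a pointed curve over an algebraically closed field $K$. A point $p$ carrying $n(p)$ markings is \emph{special} if $2h(p)-2+m(p)+n(p)>0$. So the points that are not special are the unmarked nodes and the smooth points with at most one marking.

The colored graph $G_C$ has a white vertex for each component of the normalization and a black vertex for each special point, weighted by their genera. It has an edge for each unmarked node and for each branch at a special point. A marking at a special point gives a leg at the black vertex, and any other marking gives a leg at a white vertex. We call $C$ \emph{$\cZ$-stable} if $G_C$ is.

Let $v$ be the black vertex of $p$. With coordinates $t_e$ on the branches,
\[
\widehat\cO_{C,p}=K\oplus V_v,\qquad V_v\subseteq\fm_v=\bigoplus_{e\in E(v)}t_eK[[t_e]] .
\]
Here $V_v$ is a subalgebra of codimension $h(v)$. It contains $\fm_v^c$ for all $c>2\delta(p)$, since the conductor has colength at most $2\delta(p)$. If $h(v)=0$, then $V_v=\fm_v$. If $h(v)=1$, then $V_v\supseteq\fm_v^2$, so $V_v$ is the kernel of a nonzero element
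\[
\lambda_v=(\lambda_e)\in\bigoplus_{e\in E(v)}T_e ,
\]
unique up to scaling, where $T_e$ is the tangent line of the branch $e$. If all points have genus at most one, the \emph{decorated type} of $C$ is $(G_C,I)$ with $I_v=\{e:\lambda_e\neq0\}$.

For a stable colored graph $G$ put $\cN_G=\prod_{w\text{ white}}\cM_{h(w),F(w)}$. The tuples $(V_v)$ form a closed substack $\cT_G$ of a product of Grassmann bundles over $\cN_G$; compare \cite{BGS}. Gluing the universal curves as prescribed by $G$ and the $V_v$ gives a morphism
\begin{equation}\label{eq_stratum}
[\cT_G/\Aut G]\longrightarrow\cU_{g,n}.
\end{equation}
On isomorphism classes of geometric points it is a bijection onto the curves with graph $G$.

A \emph{contraction} is a stable map $\phi\colon C'\to C$ from a nodal curve with distinct smooth markings, respecting the markings, that is an isomorphism away from the special points and whose fiber over each special point $p$ is a connected curve of genus $h(p)$. Then $G_C=G_{C'}/Z$, where $Z$ is the set of contracted components. Every $C$ admits a contraction, and the stable pointed curves in its fibers can be prescribed freely. By \eqref{eq_quotient}, our notion of $\cZ$-stability is Smyth's with the smoothability requirement removed.

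\begin{lemma}\label{lem_contraction}
Let $\cC$ be a family of pointed curves over $R$ and $\phi\colon\cC'\to\cC$ a family of stable maps. If $\phi_\eta$ is a contraction, then so is $\phi_0$.
\end{lemma}

\begin{proof}
The map $\phi$ is surjective. As $C_0$ is reduced, the local rings of $\cC$ at the generic points of $C_0$ are discrete valuation rings, and $\phi$ is an isomorphism over them.

Let $p\in C_0$ be a closed point. The surface $\cC$ is Cohen--Macaulay, so its punctured henselization at $p$ is connected \cite{Har}. If $\phi^{-1}(p)$ were disconnected, so would be the base change of $\cC'$ to the henselization. By flatness both pieces would meet the generic fiber. The fibers of $\phi$ over the punctured henselization are geometrically connected, so the images of the two pieces would disconnect it. Hence $\phi^{-1}(p)$ is connected.

Let $Q$ be the cone of $\cO_\cC\to R\phi_*\cO_{\cC'}$. Its support is finite over $R$, so $Q=\bigoplus_{p\in C_0}Q_p$, and the Euler characteristic of $Q_p$ is the same on both derived fibers. On either fiber the direct image of the structure sheaf is that of the seminormalization, and the first higher direct image at $p$ is $H^1(\cO_{\phi^{-1}(p)})$, taken with the reduced structure. So a point $p$ of either fiber contributes $h(p)-h^1(\cO_{\phi^{-1}(p)})$. On the generic fiber all contributions vanish. Therefore $h(p)=h^1(\cO_{\phi^{-1}(p)})$ for all $p\in C_0$.

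If $\phi^{-1}(p)$ is a point, then $h(p)=0$, the map $\phi_0$ is an isomorphism near $p$, and $p$ is not special. If it is a curve, its components are stable, and summing over them shows that $p$ is special.
\end{proof}

\subsection{Proof of Theorem \ref{thm_all}(i)}\label{sec_proper}
By \eqref{eq_stratum} the locus $\cU(\cZ)$ is constructible and quasi-compact.

\emph{Openness.} Suppose that $C_0$ is $\cZ$-stable, and choose any contraction $C'_\eta\to C_\eta$. It extends to a family of stable maps $\cC'\to\cC$ by properness of the stack of stable maps \cite{AO}. By Lemma \ref{lem_contraction} and \eqref{eq_quotient}, the curve $C_0'$ is stable and exactly $\cZ(C_0')$ is contracted. In particular $\cC'$ is the stable model of $C'_\eta$. A component of $C'_\eta$ is contracted if and only if all components of its limit are. By \eqref{eq_axiom} the contracted locus is $\cZ(C'_\eta)$. Hence $C_\eta$ is $\cZ$-stable, and $\cU(\cZ)$ is open.

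\emph{Separatedness.} By the preceding argument, two $\cZ$-stable models $\cC_1,\cC_2$ of $C_\eta$ are dominated by the same $\cC'$, with the same components contracted. So they agree outside finitely many closed points. Choose a sum $A$ of sections through their common smooth locus that meets every component of the special fibers. It is ample on both models. Both are Cohen--Macaulay, so the two section rings of $A$ agree, and $\cC_1=\cC_2$.

\emph{Existence of limits.} Let $C_\eta$ be $\cZ$-stable. Choose a contraction $C'_\eta\to C_\eta$ and let $\cC'$ be the stable model. Let $A$ be a sum of sections through smooth unmarked points, one on each component of $C'_0$ outside $\cZ(C'_0)$. The surjections $H^1(\cO((d-1)A))\to H^1(\cO(dA))$ are eventually bijective, so $\cO(dA)$ is globally generated for large $d$. Stein factorization gives $\cC'\to\cC^\flat$, which by \eqref{eq_axiom} contracts exactly the $\cZ$-part of either fiber. There is a finite map $C^\flat_\eta\to C_\eta$, an isomorphism away from the special points.

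Write $\cC^\flat\setminus A=\Spec P$. Let $P_1\subseteq P$ be the ring of functions descending to $C_\eta\setminus A$, and let $\mathfrak a\subseteq P_1$ be the intersection of $P$ with the conductor of $C^\flat_\eta\to C_\eta$. The closures of the special points miss $A$, so $P/\mathfrak a$ is finite over $R$. Thus $P$ is finite over $P_1$, and $P_1$ is of finite type. Replacing $\Spec P$ by $\Spec P_1$ pinches $\cC^\flat$ to a flat proper model $\cC$ of $C_\eta$. Since $P/P_1$ is torsion free,
\[
P_1/\varpi\subseteq P/\varpi\subseteq H^0(C_0'\setminus A,\cO),
\]
so $C_0$ is reduced. By Lemma \ref{lem_contraction} and \eqref{eq_quotient} it is $\cZ$-stable. \qed

\begin{corollary}\label{cor_W}
The set $W\subseteq\Mbar_{g,n}\times U(\cZ)$ of pairs $(C',C)$ admitting a contraction $C'\to C$ is closed and surjects onto $U(\cZ)$.
\end{corollary}

\begin{proof}
It is the union of the images of the stacks $\cT_G\times\prod_{v\text{ black}}\cMbar_{h(v),F(v)}$, hence constructible. The proof of openness shows that it is stable under specialization.
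\end{proof}

\subsection{The singularity of a limit}
Let $\phi\colon\cC'\to\cC$ be a family of contractions with $C'_\eta$ smooth. Let $Z$ be the fiber over a special point of $C_0$, with black vertex $v$. At the node $e\in E(v)$ choose a formal equation $y_et_e=s_e$, where $s_e\in R$ and $y_e$ is a coordinate on $Z$.

We cap off $Z$ to a family $\cE$ of stable pointed curves over $R$. Put $R_i=R/\varpi^i$. Modulo $\varpi^i$, a function on $\cC'$ along a punctured neighborhood of $e$ in $Z$ has an expansion in $R_i((y_e))$, obtained by setting $t_e=s_e/y_e$. Declare it regular at $e$ if its expansion lies in $R_i[[y_e]]$. On an affine neighborhood the map to $R_i((y_e))/R_i[[y_e]]$ is a surjection of flat $R_i$-modules, because it is surjective modulo $\varpi$. Its kernel is therefore flat and compatible with base change. We obtain a formal deformation of $Z$, and $\cE$ is its algebraization.

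The families $\cE$ and $\cC'$ agree formally at the nodes of $Z$, so $\cE$ has smooth generic fiber. Modulo the ideal $(s_e)_{e\in E(v)}$, the family $\cE$ is the subcurve of $\cC'$ deforming $Z$.

Expand $0\neq\omega\in H^0(\cE,\omega_{\cE/R})$ at $e$ as $\sum_{j\geq1}c_{ej}y_e^{j-1}dy_e$, and define a functional
\[
L_\omega\Big(\sum_{e,j} a_{ej}t_e^j\Big)=\sum_{e\in E(v)}\sum_{j\geq1}c_{ej}s_e^j\,a_{ej}.
\]
Divide it by the largest possible power of $\varpi$ and reduce. The result is a functional $\overline L_\omega$ on $\fm_v$.

\begin{lemma}\label{lem_residue}
The subalgebra $V_v\subseteq\fm_v$ is the common kernel of the $\overline L_\omega$.
\end{lemma}

\begin{proof}
Lift a function on $C_0$ vanishing at the special point to a function $f$ on $\cC$ near that point. At the node $e$ write $f=\sum_{j\geq1}a_{ej}t_e^j+\sum_{j\geq0}b_{ej}y_e^j$. Modulo each $\varpi^i$ it defines a meromorphic function on $\cE$ with principal parts $\sum_ja_{ej}s_e^jy_e^{-j}$. The residue theorem for $f\omega$ gives $\sum c_{ej}s_e^ja_{ej}=0$. Hence $\overline L_\omega$ vanishes on $V_v$.

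The generic fiber of $\cE$ is irreducible, so $\omega\mapsto L_\omega$ is injective. The saturation of its image is free of rank $h(v)$, so the $\overline L_\omega$ span a space of dimension $h(v)$. This is the codimension of $V_v$.
\end{proof}

\section{The skeleton for singularities of genus at most one}\label{sec_skeleton}

We define $H$ separately for each decorated type. We then prove continuity by comparison with a toroidal modification of $\cMbar_{g,n+N}$. Points of analytifications are represented over algebraically closed complete fields $K$ with valuation ring $K^\circ$.

\subsection{The toroidal homotopy}\label{sec_toroidal}
For a proper toroidal Deligne--Mumford stack, \cite[Section 3]{Thu} and \cite[Section 6]{ACP} provide a canonical homotopy $H$ on the analytification of the coarse space. It runs from the identity to the retraction $\bp$ onto the skeleton, fixes the skeleton, and preserves the strata and the fibers of $\bp$. It is defined by the action of a formal torus on \'etale toric charts. We spell this out in the form we need.

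Our stacks have \'etale charts that are smooth schemes $B$ with coordinates $(z_j,s_e)$ and boundary $\prod_e s_e=0$, or toric modifications of these in the variables $s_e$. Let $x$ be a $K$-point, and extend it to a $K^\circ$-point of such a chart. Let $\Lambda$ be the lattice of monomials $s^\mu$ that are invertible at $x$. The orbit of $x$ under the formal torus is an open unit polydisc $D(x)$ in the stratum of $x$, with coordinates
\begin{equation}\label{eq_disc}
z_j-z_j(x)\qquad\text{and}\qquad s^\mu/s^\mu(x)-1\quad(\mu\text{ in a basis of }\Lambda).
\end{equation}
For $r<1$ the point $H(x,r)$ is the image of the maximal point of the closed polydisc of radius $r$. For $r>0$ it lies over the generic point of the stratum.

\begin{lemma}\label{lem_disc}
Suppose that a morphism of strata sends $x$ to $x'$ and maps $D(x)$ to $D(x')$ by power series over $K^\circ$ whose linear part is surjective modulo the maximal ideal. Then it sends $H(x,r)$ to $H(x',r)$ for all $r$.
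\end{lemma}

\begin{proof}
After a change of coordinates over $K^\circ$ the map is a projection. Such a change preserves the polydiscs around the origin, and a projection sends maximal points to maximal points. The case $r=1$ follows by continuity.
\end{proof}

\subsection{Curves of a fixed decorated type}\label{sec_fixed}
Let $(G,I)$ be a decorated type with $G$ stable. The curves of this type are parametrized by the torus bundle $\cP_{G,I}$ over $\cN_G$ of tuples $(\lambda_v)$ with supports $I_v$. It is irreducible, and it has the normal crossings compactification
\[
\prod_v\PP\Big(\bigoplus_{e\in I_v}T_e\Big)\longrightarrow\prod_{w\text{ white}}\cMbar_{h(w),F(w)} .
\]
By \cite[Theorem 1.2.1]{ACP}, the part of the skeleton lying over $\cP_{G,I}$ is
\begin{equation}\label{eq_skeletonP}
\prod_wM^{trop}_{h(w),F(w)}\times\prod_v\R^{I_v}/\R .
\end{equation}
The retraction records the tropicalizations $\Gamma_w$ of the pointed components and the numbers $d_e=-\log|\lambda_e|$, where $T_e$ is normed by the stable model of its component. This defines $\trop(C)$ for a curve $C$ of this type. We define $H(C,r)$ by the toroidal homotopy of $\cP_{G,I}$. Both are independent of the identification of $G_C$ with $G$.

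If $G_C$ is not stable, add auxiliary smooth markings to make it stable, apply $\trop$ or $H$, and forget the auxiliary markings again, leaving the underlying algebraic curve unchanged.

\begin{lemma}\label{lem_auxiliary}
Neither $\trop(C)$ nor $H(C,r)$ depends on the auxiliary markings.
\end{lemma}

\begin{proof}
Consider forgetting one marking, with stable graphs before and after. The forgetful map of stable curves is the universal curve. In suitable charts it forgets one coordinate, or has the form $s=s's''$ on one node parameter. The frames of the lines $T_e$ agree up to units, unless the forgotten marking and $e$ lie alone on a rational tail. In that case the two coordinates at $e$ are related by $t'=s't$, where $s'$ is the node parameter of the tail, so $\partial_t=s'\partial_{t'}$. In all cases Lemma \ref{lem_disc} applies. The formula also shows that offsets change by the rule of Section \ref{sec_offsets}.

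Two sets of auxiliary markings can be compared through their unions with a third one. This proves the claim for $H$. For $\trop$ we are reduced to minimal choices, which make each unstable component a three-pointed $\PP^1$. Changing such a choice rescales the norms as in move (b) of Definition \ref{def_offsets}.
\end{proof}

After enlarging $K$, every move (b) is realized by a change of the minimal auxiliary markings. So two curves with the same tropicalization have lifts with the same image in \eqref{eq_skeletonP}. Writing $\bp=H(\cdot,1)$, we get $\trop\circ\,\bp=\trop$ and
\begin{equation}\label{eq_fibers}
\bp(C_1)=\bp(C_2)\iff\trop(C_1)=\trop(C_2).
\end{equation}
Moreover $H$ fixes the image of $\bp$ and preserves its fibers, since it does so on each $\cP_{G,I}$.

\subsection{A toroidal model}
Fix $N\geq1$ and put $U=U(\cZ_N)$. The subdivisions \eqref{eq_subdivision} are compatible with faces and automorphisms, so they define a proper toroidal modification $\widetilde\cM\to\cMbar_{g,n+N}$. Its skeleton is covered by continuous maps $\iota\colon\overline\tau\to\widetilde M^{an}$. Let $\widetilde M_1\subseteq\widetilde M^{an}$ be the set of points whose stable curve $C'$ over $K$ has the property that all connected components of $\cZ_N(C')$ have genus at most one. Let $U_1\subseteq U^{an}$ be the set of curves whose singularities have genus at most one.

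\begin{proposition}\label{prop_model}
All curves in $U_1$ are smoothable. There is a proper continuous surjection $\beta\colon\widetilde M_1\to U_1$ such that:
\begin{enumerate}[(i)]
\item $\beta(H(x,r))=H(\beta(x),r)$ for all $r\in[0,1]$;
\item if $\bp(x)=\iota(\ell)$, then forgetting the last $N$ legs of $\trop(\beta(x))$ gives $\theta(\ell)$.
\end{enumerate}
In particular $H$ is continuous on $U_1\times[0,1]$.
\end{proposition}

\begin{proof}
\emph{A formula for the limit.} Let $x$ be a geometric point of $\widetilde\cM$ with curve $C'$. Let $Z$ be a connected component of $\cZ_N(C')$ of genus one, and $v$ the corresponding black vertex. Take a chart $B$ of $\cMbar_{g,n+N}$ with node parameters $s_e$, centered at $C'$ or at a specialization of it. Put $q_e=\prod_{e'\in P_e}s_{e'}$, with $P_e$ as in Section \ref{sec_offsets}. By \eqref{eq_subdivision}, the point $[q_e]_{e\in E(v)}$ of projective space is defined everywhere on $\widetilde B=B\times_{\cMbar_{g,n+N}}\widetilde\cM$.

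Over $B_0=\{s_e=0\text{ for }e\in E(v)\}$ the subcurve $Z$ extends to a stable family of genus one. Choose a generator $\omega$ of its Hodge bundle. Choose frames $dy_e$ and $dt_e$ of the two cotangent lines at $e$ whose product is $ds_e$, under the usual description of the conormal bundle of a boundary divisor. Then
\begin{equation}\label{eq_hodge}
\omega(e)=u_e\prod_{e'\in P_e\setminus\{e\}}s_{e'}\cdot dy_e\qquad\text{with }u_e\in\cO(B_0)^\times.
\end{equation}
Indeed, evaluation is an isomorphism on $\cMbar_{1,1}$. The comparison of cotangent lines under the forgetful map to $\cMbar_{1,1}$ vanishes to order one exactly along the boundary branches that put $e$ on a rational tail.

Consider an arc $\Spec R\to\widetilde B$ with center $x$ and smooth generic curve. We claim that its $\cZ_N$-stable limit has
\begin{equation}\label{eq_lambda}
\lambda_v=\big[u_eq_e\,\partial_{t_e}\big]_{e\in E(v)}(x).
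\end{equation}
By Section \ref{sec_proper} we may apply Lemma \ref{lem_residue}, with coordinates and differential reducing to the chosen frames. The differential has no zero on the generic fiber of $\cE$. By Weierstrass preparation $c_{e1}$ divides all $c_{ej}$, so only the terms $c_{e1}s_e$ contribute to $\overline L_\omega$. Formula \eqref{eq_hodge}, on the versal deformation of $Z$, expresses the leading term of $c_{e1}$ through the leading terms of the node parameters of $\cE$. The leading term of a node parameter is an element of the tensor product of the two tangent lines, and it depends only on the formal neighborhood of the node. So it is the same for $\cE$ and $\cC'$. Hence $c_{e1}s_e=u_e(x)q_e\cdot(1+O(\varpi))$, which proves \eqref{eq_lambda}.

\emph{The map $\beta$.} Let $\widetilde W\subseteq\widetilde M\times U$ be the closure of the diagonal copy of $M_{g,n+N}$. It surjects onto $\widetilde M$, and each of its points is the center of an arc as above. By Corollary \ref{cor_W}, the sets $\widetilde M_1$ and $U_1$ have the same preimage $\widetilde W_1$ in the compact space $\widetilde W^{an}$. Both projections of $\widetilde W_1$ are therefore proper. The first is bijective by \eqref{eq_lambda}, hence a homeomorphism. This defines a proper continuous map $\beta$.

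Given $C$ in $U_1$, choose a contraction $C'\to C$ with smooth exceptional curves. In a chart centered at $C'$ we have $q_e=s_e$. So $\widetilde B$ surjects onto the blow-up of the ideals $(s_e)_{e\in E(v)}$, and \eqref{eq_lambda} takes every value on the fiber over $C'$. Thus $\beta$ is surjective and $C$ is smoothable.

\emph{Compatibility.} Let $x\in\widetilde M_1$ and center $B$ at its reduction. Then $|u_e(x)|=1$ and the frames $\partial_{t_e}$ have norm one. Comparing \eqref{eq_lambda} with \eqref{eq_offsets} gives (ii).

Formula \eqref{eq_lambda} defines a morphism from the stratum of $\widetilde B$ containing $x$ to some $\cP_{G,I}$. The polydisc $D(\beta(x))$ has two kinds of coordinates. Those along the boundary strata of $\prod_w\cMbar_{h(w),F(w)}$ can be taken among the $z_j$. The others come from functions that pull back to units times the monomials
\[
s_e\quad(e\text{ an edge of some }\Gamma_w),\qquad q_e/q_{e_0}\quad(e\in I_v\setminus\{e_0\}),
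\]
where $e_0\in I_v$ is fixed for each $v$. Each of these monomials contains the variable $s_e$ with exponent one, and no other monomial in the list contains it. So they are part of a basis of $\Lambda$. The units come from the closure of a stratum of $B$, and all $|s_e(x)|<1$. Hence, modulo the maximal ideal, their expansions in \eqref{eq_disc} involve only the $z_j$. The linear part is therefore block triangular and surjective modulo the maximal ideal, and Lemma \ref{lem_disc} gives (i).

The last assertion follows because $\beta\times\mathrm{id}_{[0,1]}$ is a quotient map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Forgetting the last $N$ markings is a smooth morphism $f\colon\cU(\cZ_N)\to\cU_{g,n}$. Every curve is in its image for large $N$. So by Proposition \ref{prop_model} all curves of any decorated type are smoothable. As $\cX$ is open among smoothable curves, it contains the generic curve of each type that occurs in it. Hence $H$, as defined in Section \ref{sec_fixed}, preserves $X^{an}$, and $\trop_\cX$ maps $X^{an}$ onto $X^{trop}$. On $M_{g,n}^{an}$ this $H$ is the homotopy of \cite{ACP}.

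Choose $N$ so large that $\cX$ is in the image of $f$. Choose an affine scheme $S$ of finite type, smooth over $f^{-1}(\cX)$, that surjects onto $\cX$. Let $S^\beth\subseteq S^{an}$ be the compact set of points that extend to $K^\circ$. It surjects onto $X^{an}$, because $\cX$ is proper and $K^\circ$ is strictly henselian. By Lemma \ref{lem_auxiliary} and Proposition \ref{prop_model}, the composite of $H$ with the quotient map $S^\beth\times[0,1]\to X^{an}\times[0,1]$ is continuous. So $H$ is continuous. Since $M_{g,n}^{an}$ is dense, the extension is unique and the image of $\bp$ is the closure of $M_{g,n}^{trop}$.

By \eqref{eq_fibers} there is a bijection $J_\cX\colon X^{trop}\to\fS(\cX)$ with $J_\cX\circ\trop_\cX=\bp$. Proposition \ref{prop_model} gives $J_\cX\circ\theta=f\circ\beta\circ\iota$ on $\theta^{-1}(X^{trop})$ for every $N$ and $\tau$, so $J_\cX$ is continuous. Let $A\subseteq U_1$ be the image of $S^\beth$. The finitely many compact sets $\iota^{-1}(\bp(\beta^{-1}A))$ together map onto $X^{trop}$ under $\theta$. So $X^{trop}$ is quasi-compact, and $J_\cX$ is a homeomorphism.
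\end{proof}

\section{Singularities of higher genus}\label{sec_sharp}

An arc $\alpha\colon\Spec\kappa((\varpi))\to\cM_{g,n}$ defines points $\alpha_r\in M_{g,n}^{an}$ by $|\varpi|=r$. As $r\to0$ they converge in $X^{an}$ to the limit curve of $\alpha$ in $\cX$, taken with the trivial valuation. We denote this point by $\alpha_0$.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
(i) One direction is Theorem \ref{thm_main}. Suppose that some $\cZ$-stable graph has a black vertex of genus at least two. Split off from it an unmarked tail of genus two, unless it is one already, and contract all other edges. By \eqref{eq_axiom} we obtain a $\cZ$-stable graph with one edge whose black vertex is this tail.

Take a stable curve over $k$ with this graph, with the tail attached at a Weierstrass point. Let $(z_j,s)$ be coordinates centered at it. On $\{s=0\}$ the Wronskian of the tail at the node is a nonzero function. Let $\mu>0$ be its multiplicity at the origin, and fix $M>\mu$. With algebraically independent $\xi_j\in\kappa$, consider the arcs
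\[
\alpha:\ s=\varpi^M,\ z_j=0;\qquad\qquad\alpha':\ s=\varpi^M(1+\xi_0\varpi),\ z_j=\xi_j\varpi .
\]
By \eqref{eq_disc} we have $H(\alpha_r,r)=\alpha'_r$. If $H$ extended continuously, then $\alpha_0'=H(\alpha_0,0)=\alpha_0$.

We compute both limits with Lemma \ref{lem_residue}, omitting the index $e$. Choose a basis $\omega,\omega'$ with $c_1(\omega)$ a unit and $c_1(\omega')=0$. Then $\overline L_\omega$ is a multiple of $a_1$, the coefficient $c_3(\omega')$ is a unit, and modulo $s$ the coefficient $c_2(\omega')$ is a unit times the Wronskian. Along $\alpha$ it is divisible by $s$, so $\overline L_{\omega'}$ involves $a_3$, and $V$ contains an element of order two. Along $\alpha'$ it has valuation $\mu<M$, so $\overline L_{\omega'}$ is a multiple of $a_2$, and $V=\fm^3$. Hence $\alpha_0\neq\alpha'_0$.

(ii) If a black vertex has genus $h\geq3$, split off a vertex of genus two joined by two edges to a vertex of genus $h-3$. If it has genus two and at least three edges, move all but one of its edges to a new adjacent vertex of genus zero. In every case we obtain a vertex of genus two in $\cZ$ with exactly two edges. Contract all other edges. By \eqref{eq_axiom} the result is a $\cZ$-stable graph with this single black vertex.

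Fix smooth curves over $k$ for the white vertices. For the black vertex take a smooth curve $Z$ with attaching points $p_1,p_2$. Consider arcs with $z_j=0$ and the following node parameters:
\begin{align*}
\alpha:&\quad(s_1,s_2)=(\varpi,\varpi), &&p_1+p_2\text{ not canonical};\\
\gamma:&\quad(s_1,s_2)=(\varpi^2,\varpi^5), &&p_1\text{ a Weierstrass point}.
\end{align*}
For $\alpha$, the functionals of Lemma \ref{lem_residue} span $\langle a_{11},a_{21}\rangle$, so $V=\fm^2$. For $\gamma$, choose $\omega,\omega'$ as before with respect to $p_1$. Then $\overline L_\omega$ is a multiple of $a_{11}$. As $\cE$ is constant modulo $\varpi^2$, the coefficient $c_{12}(\omega')$ is divisible by $\varpi^2$, while $c_{21}(\omega')$ is a unit. So $\overline L_{\omega'}$ is a multiple of $a_{21}$, and again $V=\fm^2$. Hence $\alpha_0=\gamma_0$.

The points $H(\alpha_r,1)$ and $H(\gamma_r,1)$ are given by arcs through the generic point of the stratum, with the same valuations of $s_1,s_2$ and with generic leading coefficients. The first of these arcs still has $V=\fm^2$. For the second, $c_{12}(\omega')$ is a unit, so the functionals span $\langle a_{11},a_{12}\rangle$ and $V=(t_1^3,t_2)$. The two limits differ, so $H(\cdot,1)$ has no continuous extension to $\alpha_0$.
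\end{proof}

The assignment that chooses all unmarked vertices falls under (ii) if $g\geq3$ and $n\geq1$, or if $g=2$ and $n\geq4$.

\section{Tropicalization for arbitrary extremal assignments}\label{sec_all}

For a $\cZ$-stable curve $C$ over $K$, let $\trop_\cZ(C)$ be the colored tropical curve of type $G_C$ whose pieces $\Gamma_w$ are the tropicalizations of the components of the pointed normalization.

\subsection{Cell-like maps}
An \emph{ENR} is a Euclidean neighborhood retract. A proper surjection is \emph{cell-like} if its fibers have trivial shape, as contractible compact metric spaces do. We use the following theorems of Lacher \cite{Lac}.
\begin{enumerate}[(L1)]
\item A cell-like map of ENRs is a homotopy equivalence over every open subset.
\item Under such a map, preimages of compact sets of trivial shape have trivial shape.
\item A finite-dimensional metrizable image of a compact ENR under a cell-like map is an ENR.
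\end{enumerate}

Let $K$ now be any complete non-Archimedean field with a countable dense subset. If $Y$ is quasi-projective over $K$, then $Y^{an}$ is locally compact, locally contractible \cite[Theorem 14.4.1]{HL}, and embeds in a Euclidean space \cite[Theorem 1.1]{HLP}. So it is an ENR. The same holds for $Y^{an}/\Pi=(Y/\Pi)^{an}$ if a finite group $\Pi$ acts isometrically on $K$ and compatibly on $Y$.

Adjunction spaces of compact ENRs are ENRs, and closed inclusions of ENRs are cofibrations \cite{Bor}. Hence the one-point compactifications of the spaces above are ENRs. So is $Y^{an}$ for a proper algebraic space $Y$. Indeed, Chow's lemma presents $Y^{an}$ as a projective analytification glued, along a closed subvariety, to that of a smaller closed subspace of $Y$, and we conclude by Noetherian induction.

\subsection{Territories}
Let $N_v\cong\bigoplus_{i=1}^{m_v}t_iK[t_i]/(t_i^c)$ be finitely many nilpotent algebras, and let $0\leq h_v\leq c-2$. Let $Y_v$ be the projective variety of subalgebras of codimension $h_v$ in $N_v$, and put $Y=\prod_vY_v$. Let $\Pi$ act isometrically on $K$ and semilinearly on the algebra $\bigoplus_vN_v$, permuting the pairs $(N_v,h_v)$.

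\begin{proposition}\label{prop_territory}
The space $Y^{an}/\Pi$ is contractible.
\end{proposition}

\begin{proof}
\emph{Grassmannians.} First consider a product of Grassmannians of vector spaces permuted semilinearly by $\Pi$. Choose lattices $\Lambda_v$ that are permuted by $\Pi$. Let $\gamma_r$ be the maximal point of the affinoid subgroup $\{\|\gamma-1\|\leq r\}$ of $\prod_v\mathrm{GL}(\Lambda_v)$. Berkovich's construction $(x,r)\mapsto\gamma_r*x$ \cite[Sections 5.2 and 6.1]{Ber} is a $\Pi$-equivariant homotopy starting at the identity. By transitivity it ends at the constant map to the Gauss point. So the quotient by $\Pi$ is contractible.

\emph{Affine bundles.} Let $A\to B$ be an equivariant affine bundle of positive rank over a quasi-projective variety. Let $\overline A$ be its projective closure and $A_\infty$ the part at infinity. Write $A^+$ for the one-point compactification of $A^{an}/\Pi$, and likewise for the other spaces. The fibers of $\overline A^+\to B^+$ and $A_\infty^+\to B^+$ are points or finite quotients of projective spaces as in the first step. By (L1) both maps are homotopy equivalences. Hence $A^+=\overline A^+/A_\infty^+$ is contractible.

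\emph{A filtration.} Fix $v$ and omit it from the notation. Choose $a$ with $m(a-1)\leq h<ma$. The subspaces of codimension $h$ with $N^{a+1}\subseteq V\subseteq N^a$ are subalgebras, and they form a Grassmannian $Y^0\subseteq Y_v$. If $h=0$, it is all of $Y_v$. Otherwise, for $V\in Y_v$, let $j$ be maximal with $N^j\not\subseteq V$ and put $i=\dim N^j/(V\cap N^j)>0$. Comparing codimensions shows that $V\in Y^0$ if and only if $V\subseteq N^j$. Stratify $Y_v\setminus Y^0$ by $(j,i)$. If $Y^0$ comes first and these strata follow in lexicographic order, all initial unions are closed.

On such a stratum consider the map
\[
V\longmapsto(V',V'')=(V\cap N^j,\ V+N^j)
\]
to a flag variety. The subspaces with given $(V',V'')$ form an affine space. Since $N\cdot N^j\subseteq V'$, such a subspace is a subalgebra if and only if it contains $(V'')^2$. This condition is affine-linear. Its solution set, if nonempty, lies in the stratum and is a torsor under
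\[
\Hom\big(V''/(N^j+(V'')^2),\ N^j/V'\big).
\]
This group is nonzero, because $V''/N^j$ is a nonzero nilpotent algebra. After stratifying the image by the ranks of the equations, we obtain affine bundles of positive rank.

Now filter $Y$ by the sum over $v$ of the positions of the strata, and refine by the ranks. This gives a finite chain of closed $\Pi$-invariant subsets starting at $\prod_vY_v^0$, whose successive differences are equivariant affine bundles of positive rank. After analytifying and dividing by $\Pi$, the first member is contractible, and so is the quotient of each member by the preceding one. The inclusions are cofibrations, so all members are contractible.
\end{proof}

\subsection{Change of the ground field}
Let $k_0\subseteq k$ be the algebraic closure of the prime field. The section in the next lemma is the universal lift of \cite{Poi}.

\begin{lemma}\label{lem_field}
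Let $Y_0$ be a proper algebraic space over $k_0$ and $Y=Y_0\otimes k$. Then $Y^{an}\to Y_0^{an}$ has a continuous section onto which $Y^{an}$ deforms fiberwise.
\end{lemma}

\begin{proof}
Let $(u_i)$ be a transcendence basis of $k/k_0$. Let $P$ be the union of the power series rings over $k$ in finitely many of the variables $\epsilon_i$; in positive characteristic take its perfection. By Hensel's lemma and perfectness, $u_i\mapsto u_i+\epsilon_i$ extends to a $k_0$-homomorphism $D=\sum_\nu D_\nu\epsilon^\nu\colon k\to P$ with $D_0=\mathrm{id}$. For a finitely generated $k_0$-algebra $A$, extend $D$ linearly to $A\otimes k$. For $x\in\Spec(A\otimes k)^\beth$ and $r\in[0,1]$ put
\[
|f|_{x,r}=\max_\nu|D_\nu f|_x\,r^{|\nu|}.
\]
Write $f=\sum a_j\otimes c_j$ with $c_j$ linearly independent over $k_0$. All $D_\nu f$ lie in the $k$-span of the $a_j$, and $k$ is trivially valued. So finitely many $\nu$, independent of $(x,r)$, suffice to compute the maximum, and it is continuous in $(x,r)$. For $r<1$ it is a Gauss seminorm, hence multiplicative, and by continuity this holds for $r=1$ too. It agrees with $x$ on $A$, and equals $x$ for $r=0$.

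The fields $k$ and $D(k)$ are algebraically independent over the algebraically closed field $k_0$, hence linearly disjoint. So the $D(c_j)$ are linearly independent over $k$, and the $D_\nu f$ span the same $k$-space as the $a_j$. Thus $|f|_{x,1}=\max_j|a_j|_x$. This depends only on the restriction of $x$ to $A$ and defines the section.

The construction is functorial in $A$. For an affine \'etale cover $S_0\to Y_0$, the space $Y^{an}$ is the quotient of the compact space $S^\beth$ by $(S\times_YS)^\beth$. So the construction descends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}(ii)]
Let $W$ be as in Corollary \ref{cor_W}. For $(C',C)\in W^{an}$, contracting the finite edges of the tropicalization of $C'$ gives the dual graph of $C'$. Hence $\trop_\cZ(C)=\rho(\trop(C'))$. The right side is continuous by \cite{ACP}, and $W^{an}\to U(\cZ)^{an}$ is a surjection of compact spaces. So $\trop_\cZ$ is continuous.

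By Lemma \ref{lem_field} we may now assume that $k=k_0$ is countable. Then $U(\cZ)^{an}$ is an ENR. The space $\Mbar_{g,n}^{trop}$ is a contractible compact polyhedron. By Proposition \ref{prop_T}, (L3), and (L1), the space $T_\cZ$ is a contractible ENR. It remains to show that $\trop_\cZ$ is cell-like.

Let $\Gamma\in T_\cZ$ have type $G$. Using level structures and a Galois closure, write $[\cN_G/\Aut G]=[B/\Pi]$ with $B$ quasi-projective and $\Pi$ finite. Let $Y\to B$ be the pullback of $[\cT_G/\Aut G]$. The fiber of $Y^{an}/\Pi\to B^{an}/\Pi$ over the class of $b$ is the quotient of a product of territories over $\mathcal H(b)$ by the stabilizer of $b$. By Proposition \ref{prop_territory} this map is cell-like.

The points of $B^{an}/\Pi$ with tropicalization $\Gamma$ form a fiber of the retraction $\bp$ of the toroidal stack $[\prod_w\cMbar_{h(w),F(w)}/\Aut G]$. This fiber is compact, and the toroidal homotopy contracts it. By (L2) its preimage in $Y^{an}/\Pi$ is a compact set of trivial shape. By \eqref{eq_stratum} the preimage maps bijectively, hence homeomorphically, onto $\trop_\cZ^{-1}(\Gamma)$. Now apply (L1).
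\end{proof}

\section{Hassett and Losev--Manin spaces}\label{sec_Hassett}

Let $\cX=\cMbar_{g,\cA}$. Call an edge of a stable graph \emph{light} if it cuts off a subgraph of genus zero whose legs have total weight at most one. Then $\cX=\cMbar_{g,n}(\cZ)$, where $\cZ$ chooses the vertices of these subgraphs. There are no offsets, and $X^{trop}=T_\cZ$, both being the same quotient of $X^{an}$. Ulirsch's space $\Mbar_{g,\cA}^{trop}$ is the subspace of curves without light edges. Let $c\colon X^{trop}\to\Mbar_{g,\cA}^{trop}$ contract the light edges.

\begin{proposition}
The map $c$ is a strong deformation retraction. The maps of \cite[Theorem 1.2]{Uli} are $\trop_{g,\cA}=c\circ\trop_\cX$ and $J_{g,\cA}=J_\cX|_{\Mbar_{g,\cA}^{trop}}$.
\end{proposition}

\begin{proof}
For a light edge $e$ let $b(e)$ be the total length of the other light edges whose light side contains $e$. For $a\in[0,\infty)$ replace $\ell(e)$ by $\min\{\ell(e),\max(a-b(e),0)\}$, and for $a=\infty$ keep $\ell(e)$. This is continuous except where $a=b(e)=\infty$. The edges with $b(e)=\infty$ are exactly those contracted by $\rho$. So we obtain a continuous homotopy on $X^{trop}$ between $c$ and the identity, fixing $\Mbar_{g,\cA}^{trop}$.

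Hassett's reduction morphism $\cMbar_{g,n}\to\cMbar_{g,\cA}$ contracts the light tails and leaves the other nodes unchanged. This gives the first formula. Over the locus of distinct markings it is an isomorphism preserving the nodal boundary. That locus contains the generic points of all strata of $\cMbar_{g,\cA}$, so the monomial valuations attached to graphs without light edges agree. This gives the second formula.
\end{proof}

\begin{example}
For $\cA=(1,\frac13,\frac13,\frac13,1)$ we obtain the Losev--Manin surface $L_3$. Three components of $L_3\setminus M_{0,5}$ pass through the point where the three light markings coincide, so this boundary is not toroidal. The skeleton $\fS(\cX)$ is obtained from $\Mbar_{0,5}^{trop}$, the extended cone over the Petersen graph, by collapsing to a point the copy of $\Mbar_{0,4}^{trop}$ at infinity that lies over this triple point. The map $c$ retracts it further onto the compactified fan of $L_3$, which is the skeleton found in \cite[Section 7]{Uli}.
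\end{example}

\end{document}
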